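# On Doubly Logarithmic Queues under Greedy Routing of Repeated Requests

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a replicated data store with $N$ servers, in which each item is kept on $d$ random servers that are chosen once. In every time slot, an oblivious adversary requests up to $\lambda N$ distinct items, and each server completes $\mu$ requests from a buffer of size $b$. An item may be requested again and again, so its $d$ choices are not fresh. For greedy (shortest-queue) routing, the best known guarantee of a polynomially small rejection rate uses $b=O(\log N)$ and requires $d$ and $\mu$ to be large. We show that, whenever $\mu(d-1)\ge2$ and $\lambda$ is below the capacity of the system, (i) the buffer size that greedy routing needs is $\log\log N/\log\varphi+O(\log\log\log N)$, where $\varphi$ is the positive root of $\varphi^{-1}+\dots+\varphi^{-\mu}=1/(d-1)$; and (ii) the mean waiting time is bounded. The upper bounds hold in every slot. In the one remaining case, $d=2$ and $\mu=1$, a buffer of size $\Omega(\log N/\log\log N)$ is necessary.

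## 1 Introduction

Distributed databases and key-value stores keep a few copies of each item, and a request can only be served by a server that holds a copy. The simplest way to balance the load is to send each request to the copy with the shortest queue. If every request came with $d$ fresh random servers, this would be the power-of-$d$-choices algorithm, whose longest queue has order $\log\log N$. In a data store, however, a popular item returns in slot after slot with the same $d$ servers. The queues that it finds are then correlated with its own choices, and the classical analysis does not apply.

Agrawal, Kuszmaul, Wang and Zhao [1] call these correlations *reappearance dependencies*. They proved that greedy routing works with buffers of size $O(\log N)$ when the replication $d$ and the service rate $\mu$ are large constants, and that every policy needs $\Omega(\log\log N)$. To reach the lower bound, they designed a different policy, delayed cuckoo routing. This leaves an exponential gap for greedy routing. It also leaves open whether short queues are possible at loads near capacity.

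This paper settles both questions. Let $\kappa=\mu(d-1)$. Let $\lambda^*$ be the orientability threshold of the random placement, above which no policy has a vanishing rejection rate. Our contributions are as follows.

- **(i)** For $\kappa\ge2$ and every $\lambda<\lambda^*$, we prove a doubly exponential tail bound for the queues under greedy routing, uniformly over request sequences and over time. A buffer of size $\log_\varphi\log N+O(\log\log\log N)$ gives a rejection rate of at most $N^{1-\kappa}$ and a bounded mean waiting time.
- **(ii)** We construct a request sequence that forces a buffer of size $\log_\varphi\log N-O(1)$ at any positive load. The leading constant in (i) is therefore exact, and it does not depend on the load.
- **(iii)** For $\kappa=1$, the same construction forces a buffer of size $\Omega(\log N/\log\log N)$, so the condition $\kappa\ge2$ cannot be removed.

Since $\varphi<d$, the buffer is larger by a constant factor than the value $\log_d\log N$ for one batch of fresh requests [3]. For $d=\mu=2$, $\varphi$ is the golden ratio. The table compares the buffer sizes for a polynomially small rejection rate.

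| Policy | Parameters | Buffer size |
|---|---|---|
| Greedy [1] | $\lambda=1$; $d$ and $\mu$ large | $O(\log N)$ |
| Delayed cuckoo routing [1] | $\lambda=1$; $d=2$; $\mu$ large | $O(\log\log N)$ |
| Any policy [1] | $\lambda=1$; $d$ and $\mu$ constant | $\Omega(\log\log N)$ |
| Greedy, this paper | any $\lambda<\lambda^*$; $\kappa\ge2$ | $(1+o(1))\log_\varphi\log N$ |

### 1.1 Related Work

Doubly logarithmic bounds with fresh choices were proved for balls and bins in [3, 10], for the supermarket model in [12, 14, 18], and for slotted queues in [2]. The idea of deducing such a bound from nearly tree-like components of logarithmic size goes back to Karp, Luby and Meyer auf der Heide [10]. In our setting the placement hypergraph can have a giant component, so we apply this idea only to the items that meet long queues.

Cole et al. [7] and Vöcking [17] used witness trees to treat deletions and reinsertions; see also [4] for the heavily loaded case and [5] for algorithms that may move balls. In those models the deletions are fixed in advance. In a queue, departure times depend on earlier routing decisions. For $d=2$, our $\varphi$ is a generalized Fibonacci constant, as in [17], but here it comes from the service rate rather than from an asymmetric choice of bins.

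Exponential Lyapunov functions for allocation on a fixed graph were developed in [16], and were recently applied to systems with removals in [15]. Our drift bounds are of this type. The orientability threshold was determined in [6, 8] for $d=2$ and in [9, 11] for hypergraphs. The closest work is [1], whose model we use with a general load $\lambda$.

## 2 Model and Main Results

There are $N$ servers. Each item has an ordered list of $d\ge2$ *replicas*. All entries of all lists are independent uniform servers, and they never change. The system starts empty. In each slot, at most $\lambda N$ distinct items are requested, one at a time. The whole request sequence is chosen without knowledge of the lists.

Under *greedy routing*, a request goes to the replica with the shortest queue, and ties go to the earliest replica in the list. The length of this queue on arrival is the *level* of the request. A request of level $b$ is rejected, and every other request is admitted. At the end of the slot, each server completes its $\mu$ oldest requests, or all of them if it has fewer. Here $\mu\ge1$ is an integer.

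Let $Q_v(t)$ be the queue length of server $v$ in slot $t$, after the arrivals and before the services. Let $R(t)$ be the number of rejections in slot $t$. The *rejection rate* is
$$\rho_N(b)=\sup \frac{E[R(t)]}{N},$$
where the supremum is over request sequences and slots.

Given a collection of items and a set $S$ of servers, let $m(S)$ count the items whose replicas all lie in $S$. Define $\lambda^*$ as the supremum of those $\lambda$ for which $\lfloor\lambda N\rfloor$ items satisfy
$$m(S)\le\mu|S|\quad\text{for all }S$$
with probability tending to one. By Hall's theorem, this is the orientability threshold. For example, $\lambda^*\approx1.79$ when $d=\mu=2$ [6, 8], so the load $\lambda=1$ of [1] is covered for all $d,\mu\ge2$. For $\lambda>\lambda^*$, no policy has a vanishing rejection rate (see the end of Appendix A).

Put
$$\kappa=\mu(d-1),\qquad \psi(z)=\sum_{i=1}^{\mu}z^{-i},$$
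and let $\varphi$ be the positive root of $\psi(\varphi)=1/(d-1)$. Then $1<\varphi<d$ if $\kappa\ge2$, and $\varphi=1$ if $\kappa=1$.

Logarithms without a base are natural. The letter $C$ denotes a constant that may change from line to line. All constants, and the meaning of "large $N$", depend only on $d,\mu$ and $\lambda$.

**Theorem 1.** *Assume $\kappa\ge2$ and $0<\lambda<\lambda^*$. Let $N$ be large and $2\le b\le\log N$. For every request sequence, slot $t$, server $v$ and integer $h\ge0$,*
$$\Pr(Q_v(t)\ge h)\le 2\exp\left(-\frac{\varphi^h}{b^{C}}\right)+N^{\frac12-\kappa},\qquad E\left[Q_v(t)^2\right]\le C.$$

The next theorem shows that the base $\varphi$ cannot be improved. Define
$$M_b=\sum_{h=0}^b\varphi^{b-h}\log(h+2).$$
This is of order $\varphi^b$ if $\kappa\ge2$, and of order $b\log(b+1)$ if $\kappa=1$.

**Theorem 2.** *Let $d\ge2$, $\mu\ge1$ and $\lambda>0$. For large $N$ and every $b\ge1$ with $M_b\le\log^2N$,*
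$$\rho_N(b)\ge\exp(-CM_b).$$

The two theorems have the following consequences for rejections, delay and buffer size.

**Corollary 1.** *Under the assumptions of Theorem 1,*
$$\rho_N(b)\le C\exp\left(-\frac{\varphi^b}{b^C}\right)+\frac12N^{1-\kappa}.$$
*The expected total waiting time of the requests admitted in any one slot is at most $CN$.*

**Corollary 2.** *Assume $\kappa\ge2$ and $0<\lambda<\lambda^*$. Let $b_N$ be the smallest $b\ge1$ with $\rho_N(b)\le N^{1-\kappa}$. For large $N$,*
$$\frac{\log\log N}{\log\varphi}-C\le b_N\le\frac{\log\log N}{\log\varphi}+C\log\log\log N.$$
*If instead $\kappa=1$, then for fixed $\lambda,\gamma>0$, the bound $\rho_N(b)\le N^{-\gamma}$ requires $b=\Omega(\log N/\log\log N)$.*

The proof of Theorem 1 uses only the last $O(b^3)$ slots. The theorem therefore holds from any initial state after that many slots, and hence in steady state for any stationary request process independent of the lists. The proof is also unchanged if each request has its own tie-breaking order on the $d$ positions, independent of the lists. This includes random tie-breaking. Theorem 2 uses the fixed order.

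## 3 Clusters of Long Queues and the Pinned System

In this section and the next, the assumptions of Theorem 1 are in force.

We first explain where $\varphi$ comes from. A server that reaches height $h$ in every slot must admit $\mu$ requests per slot, at levels $h-1,\dots,h-\mu$. Each of these requests has $d-1$ other replicas that are at least as high as its level. In a tree, the number $n_h$ of servers needed to support height $h$ therefore satisfies
$$n_h\approx(d-1)(n_{h-1}+\dots+n_{h-\mu}),$$
so it grows like $\varphi^h$. The main task is to show that long queues form only small, nearly tree-like clusters.

The difficulty is that the items of a cluster influence the queues around it. We remove this influence by comparison with a *pinned system*, in which a set $X$ of servers stays full forever. Items whose replicas all lie in $X$ have no effect on that system. We will hide the servers of a candidate cluster in a much larger random set $X$, where they are indistinguishable from the other members.

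The comparison rests on monotonicity. Let two systems receive the same request in states $x\le y$, and suppose that the first admits it at $u$. If $x_u<y_u$, the order is preserved. If $x_u=y_u$, then $u$ is also the first shortest replica in $y$, so both systems admit the request at $u$. Services preserve the order too, even if the second system keeps some servers full.

It follows that we may fill every queue at the start of a window ending with slot $t$. We use a window of $3W$ slots, renumbered $1,\dots,3W$, and add slots without requests if $t<3W$. From now on, $Q_v(\cdot)$ refers to this initially full system, and the goal is to bound $Q_v(3W)$. Its law is invariant under permutations of the servers. Only the at most $3\lambda WN$ items requested in the window matter.

For a family $F$ of items, let $\Gamma(F)$ be the set of their replicas. The family is *connected* if any two of its items are joined by a chain of items of $F$ in which consecutive items share a server. Its *excess* is
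$$(d-1)|F|-|\Gamma(F)|.$$
Set $r=\kappa-2\ge0$. Adding an item that meets $\Gamma(F)$ cannot decrease the excess. Hence, if $F$ is connected and has excess at most $r$, then
$$(d-1)|F'|\le|\Gamma(F')|+r\qquad\text{for all }F'\subseteq F. \tag{1}$$

In Section 4 we fix $W=O(b^3)$ and a level $h_1=O(\log b)$. An item is *heavy* if one of its requests in the slots $(2W,3W]$ has level at least $h_1$. The *cluster* of $v$ is the maximal connected family of heavy items with $v$ among its replicas. It is empty if no heavy item is stored at $v$.

**Lemma 1.** *There is a constant $f_0\ge1$ such that the following holds for every integer $f\ge f_0$. With probability at least $1-e^{-f}-N^{1/2-\kappa}$, the cluster of $v$ has fewer than $f$ items and has excess at most $r$.*

## 4 Proof of Theorem 1

We first give the drift bounds. We then apply them to the pinned system to prove Lemma 1, and finally to a single cluster.

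Two standard inequalities are used.

- A binomial variable $Y$ satisfies $\Pr(Y\ge j)\le(eE[Y]/j)^j$ for $j>0$. This is at most $2^{-j}$ if $j\ge6E[Y]$.
- Suppose $Z$ is a function of $n$ independent variables and changes by at most one when one of them changes. Then $\Pr(|Z-E[Z]|\ge s)\le2e^{-2s^2/n}$ [13].

### 4.1 Drift bounds

The assumption $\lambda<\lambda^*$ enters only through the following lemma, which is proved in Appendix A.

**Lemma 2.** *There are constants $\alpha\in(0,\mu)$ and $p_0>0$ such that the following holds for large $N$. Let $N^{-1/4}\le p\le p_0$. Fix a set $X$ of at most $pN$ servers and a collection of at most $\lambda N$ items. With probability at least $1-e^{-\sqrt N}$,*
$$m(S\cup X)\le\alpha|S|+2\mu p^{1.1}N\qquad\text{for all }S.$$

Since $\psi(1)=\mu$, we can choose $z_0>1$ and $c_0\in(0,1]$ with
$$\psi(z_0)-c_0\ge\max\left\{\alpha,\ \mu-\frac1{d-1}\right\}. \tag{2}$$
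The right side is at least $1/(d-1)$, so $z_0<\varphi$. We decrease $c_0$ so that $c_0\le\log(\varphi/z_0)/\varphi$. We then set $W=\lceil C_0b^3\rceil$, where the constant $C_0\ge20$ is large enough that
$$(1+c_0/b^2)^{W-1}\ge b\,d^{\,b}\qquad\text{for all }b\ge2. \tag{3}$$

A *weight with floor* $\ell_0\ge0$ is a nondecreasing function $w$ on the integers that vanishes below $\ell_0$ and satisfies $w(\ell_0)=1$ and $w(b)\le d^{\,b}$. If $w(\ell+1)\le zw(\ell)$ for all $\ell\ge\ell_0$, then $w(\ell-i)\ge z^{-i}w(\ell)-1$ for all $\ell$ and all $i\ge1$. In that case
$$\sum_{i=1}^\mu w(\ell-i)\ge\psi(z)w(\ell)-\mu. \tag{4}$$

For a nonempty set $U$ of servers, define
$$V(t)=\sum_{u\in U}\ \sum_{\ell<Q_u(t)-\mu}w(\ell),\qquad H(t)=\sum_{u\in U}w(Q_u(t)).$$
Thus $V(t)$ is the total weight of the occupied queue positions at the end of slot $t$. We define $V(0)$ in the same way from the initial state. Let $n_\ell(t)$ count the servers $u\in U$ with $Q_u(t)\ge\ell$, and let $Q^*(t)=\max_{u\in U}Q_u(t)$.

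The next lemma also applies to a pinned system when $U\cap X=\emptyset$. It is proved in Appendix B.

**Lemma 3.** *(a) Let $\theta,\beta\ge0$. Suppose that, for every $\ell\ge\ell_0$, the servers of $U$ admit at most $\theta n_\ell(t)+\beta$ requests of level at least $\ell$ in slot $t$. Then*
$$V(t)-V(t-1)\le\beta w(Q^*(t))+\sum_{u\in U}\Big(\theta w(Q_u(t))-\sum_{i=1}^\mu w(Q_u(t)-i)\Big).$$

*(b) Let $D\ge0$. Suppose that $V(t)-V(t-1)\le-(c_0/b)H(t)+D$ for $t_0<t\le3W$. Then*
$$H(t)\le 2c_0^{-2}b^3(|U|+D)\qquad\text{for }t_0+W\le t\le3W.$$

### 4.2 Pinning

Set
$$p=b^{-A},\qquad h_0=\lceil\log_{z_0}p^{-1.1}\rceil,\qquad h_1=h_0+\mu+1,$$
where the constant $A$ will be taken large. Since $b\ge2$, any fixed inequality of the form $Cb^Cp^{\varepsilon}\le1$ with $\varepsilon>0$ holds once $A$ is large. Since $b\le\log N$, we have $p\ge N^{-1/4}$ for large $N$.

Given a family $F$, call a server of $\Gamma(F)$ *exposed* if, in the slots $(W,3W]$, it admits a request of level at least $h_0$ for an item outside $F$. Let $J(F)$ be the number of exposed servers. The *pattern* of $F$ records which of its $d|F|$ list entries are equal.

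**Lemma 4.** *Let $A$ be a sufficiently large constant. For a fixed family $F$ of $f\le\log N$ items, any pattern, and any $j\ge0$,*
$$\Pr(J(F)\ge j\mid\text{pattern of }F)\le2^{df}p^{j/50}+e^{-N^{1/3}}.$$

*Proof.* Let $I$ be the set of window items outside $F$. First fix a set $X$ of $\lfloor pN\rfloor$ servers. Run the initially full system with $X$ pinned and with only the requests for $I$. Let $B$ consist of $X$ and all servers whose queue in this system is at least $h_0$ in some slot of $(W,3W]$. Call a server of $X$ *marked* if it is a replica of an item of $I$ whose replicas all lie in $B$.

*Step 1: few servers lie in $B\setminus X$.* Suppose that the conclusion of Lemma 2 holds for the items of $I$ requested in each of the $3W$ slots. Let $U$ be the complement of $X$, and take the weight $w(\ell)=z_0^{\min\{\ell,h_0\}}$ with floor $0$.

Every replica of a request of level at least $\ell$ has queue length at least $\ell$. So Lemma 3(a) applies with $\theta=\alpha$ and $\beta=2\mu p^{1.1}N$. Since $\beta z_0^{h_0}\le2\mu z_0N$, inequalities (2) and (4) give
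$$V(t)-V(t-1)\le-c_0H(t)+CN.$$
By Lemma 3(b), in each slot $t\ge W$, at most $Cb^3Nz_0^{-h_0}\le Cb^3p^{1.1}N$ servers of $U$ reach $h_0$. Here $C$ does not depend on $A$. For large $A$, therefore,
$$|B\setminus X|\le Cb^6p^{1.1}N\le p^{1.05}N.$$

*Step 2: few servers are marked.* Fix a set $S$ of $\lceil p^{1.05}N\rceil$ servers. The number of items of $I$ lying inside $S\cup X$ is binomial, with mean at most
$$3\lambda WN(2p)^2\le p^{1.03}N/6.$$
It exceeds $p^{1.03}N$ with probability at most $2^{-p^{1.03}N}$. For large $A$, the number of sets $S$ is at most
$$(e/p^{1.05})^{2p^{1.05}N}\le2^{p^{1.03}N/2}.$$
Take a union bound over $S$ and use Step 1. Except with probability $(3W+1)e^{-\sqrt N}\le e^{-N^{1/3}}$, the number of marked servers is at most
$$dp^{1.03}N\le p^{1/50}|X|. \tag{5}$$

*Step 3: exchangeability.* Given the pattern, the distinct servers $u_1,\dots,u_s$ of $\Gamma(F)$, in order of first appearance, form a uniform sample without replacement. Extend it to a uniform sample of size $\lfloor pN\rfloor$, and let $X$ be the set of sampled servers. Then $X$ is independent of the lists of $I$, so (5) holds with the stated probability.

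The marked set depends only on $X$ and the lists of $I$. Given these, $u_1,\dots,u_s$ is a uniform sample without replacement from $X$. When (5) holds, the probability that at least $j$ of them are marked is therefore at most $2^sp^{j/50}\le2^{df}p^{j/50}$.

It remains to check that exposed servers are marked. Since $\Gamma(F)\subseteq X$, restoring the requests for $F$ does not change the pinned system. By monotonicity, that system dominates the original one. So all replicas of the request that exposes a server lie in $B$. ∎

### 4.3 Proving Lemma 1

We need a deterministic lower bound on $J(F)$ and a count of connected families. They are proved in Appendices C and D. Put
$$\delta=\frac{1}{5(\mu+2)},\qquad f_0=\lceil\kappa/\delta\rceil.$$

**Lemma 5.** *If $F$ is a connected family of $f\ge f_0$ heavy items with excess at most $r$, then $J(F)\ge\delta f$.*

**Lemma 6.** *There is a constant $a\ge1$, independent of $A$, such that the expected number of connected families $F$ of $f$ window items with $v\in\Gamma(F)$ is at most $b^{af}$. The expected number of these with excess greater than $r$ is at most $b^{af}(df)^{2\kappa}N^{-\kappa}$.*

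Let $f^*=\lfloor\log N/(4a\log b)\rfloor$. For large $N$, we have $f_0\le f^*\le\log N$ and
$$N^{1/8}\le b^{af^*}\le N^{1/4}.$$
Let $\mathcal G$ be the event that every connected family of at most $f^*$ window items with $v$ among its replicas has excess at most $r$. Lemma 6 gives $\Pr(\mathcal G^c)\le N^{1/3-\kappa}$.

Fix $f_0\le f\le f^*$. Suppose that $\mathcal G$ holds and the cluster of $v$ has at least $f$ items. Then the cluster contains a connected family $F$ of exactly $f$ items with $v\in\Gamma(F)$. Lemma 5 gives $J(F)\ge\delta f$. By symmetry among the servers, the expected number of connected families with these last three properties is
$$\frac1N\sum_{|F|=f}E\Big[|\Gamma(F)|\,\mathbb I_{F\text{ connected}}\,\mathbb I_{J(F)\ge\delta f}\Big].$$
The first two factors in the expectation depend only on the pattern. By Lemmas 4 and 6, the expression is at most
$$b^{af}\left(2^{df}p^{\delta f/50}+e^{-N^{1/3}}\right).$$

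We now fix $A$ large enough for Lemma 4 and for $\delta A/50\ge a+d+8a\kappa$. The last bound is then at most
$$b^{-8a\kappa f}+N^{1/4}e^{-N^{1/3}}.$$
Its first term is at most $e^{-f}$, and for $f=f^*$ it is at most $N^{-\kappa}$. For general $f\ge f_0$, apply this bound to $\min\{f,f^*\}$. On $\mathcal G$, a cluster with fewer items than this has excess at most $r$. Adding the error probabilities proves Lemma 1. ∎

### 4.4 Proving Theorem 1

*The tail bound.* Suppose that the cluster $K$ of $v$ has fewer than $f$ items and has excess at most $r$. Let $U=\Gamma(K)\cup\{v\}$, so that $|U|\le df$.

In the slots $(2W,3W]$, every request of level at least $h_1$ that is admitted in $U$ is for an item of $K$. The items requested in one slot are distinct. By (1), Lemma 3(a) therefore applies with
$$\ell_0=h_1,\qquad\theta=\frac1{d-1},\qquad\beta=\frac r{d-1}.$$

Put $z=\varphi^{1-1/b}z_0^{1/b}$. Then $z_0<z<\varphi$, and
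$$\psi(z)-\theta\ge\frac1z-\frac1\varphi\ge\frac{\log(\varphi/z_0)}{\varphi b}\ge\frac{c_0}b.$$
Let $k$ be the least nonnegative integer with $z^k\ge|U|$, so that $z^k\le d|U|$. We use the weight
$$w(h_1+j)=z^{\min\{j,k\}}\,z_0^{(j-k)^+},\qquad j\ge0.$$
By (4), each server $u$ contributes at most $-(c_0/b)w(Q_u(t))+\mu$ to the sum in Lemma 3(a). For the term $\beta w(Q^*(t))$ there are two cases.

- If $Q^*(t)\le h_1+k+\mu$, the term is at most $\beta z^{k+\mu}\le C|U|$.
- Otherwise, $w(Q^*(t)-i)=z_0^{-i}w(Q^*(t))$ for $1\le i\le\mu$. Also $\theta+\beta=\mu-1/(d-1)$. By (2), the term and the contribution of one longest queue add up to at most $-c_0w(Q^*(t))$.

In both cases, Lemma 3(b) applies with $t_0=2W$ and $D=C|U|$. Hence
$$w(Q_v(3W))\le Cb^3|U|.$$

Suppose that $Q_v(3W)=h_1+j$ with $j\ge0$. The last bound gives $z_0^{(j-k)^+}\le Cb^3$, so $\varphi^{(j-k)^+}\le b^C$. Since $j\le b$,
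$$\varphi^j\le\varphi z^j\le\varphi z^k\varphi^{(j-k)^+}\le b^Cf.$$
Also $\varphi^{h_1}\le b^C$. Thus, whether or not $Q_v(3W)\ge h_1$, there is a constant $C_1$ such that
$$\varphi^{Q_v(3W)}\le b^{C_1}f. \tag{6}$$

Given $h$, take $f=\lceil\varphi^h/b^{C_1}\rceil-1$, so that $b^{C_1}f<\varphi^h$. If $f\ge f_0$, then Lemma 1 and (6) give
$$\Pr(Q_v(3W)\ge h)\le e^{-f}+N^{1/2-\kappa},$$
and $f\ge\varphi^h/(2b^{C_1})$. If $f<f_0$, then $\varphi^h\le f_0b^{C_1}$. Choose $C$ so that $b^C\ge2f_0b^{C_1}$. The stated bound follows in the first case and exceeds one in the second.

*The moment bound.* Let $z_1=\min\{z_0,e^{1/4}\}$. Take $U$ to be all servers, and take the weight $w(\ell)=z_1^\ell$ with floor $0$. Then $w(b)\le N^{1/4}$.

Apply Lemma 2 in each slot with $X=\emptyset$ and $p=N^{-1/4}$. Except with probability $3We^{-\sqrt N}$, Lemma 3(a), (2) and (4) give
$$V(t)-V(t-1)\le-c_0H(t)+3\mu N,\qquad 1\le t\le3W.$$
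For this weight, $V(t)\le H(t)/(z_1-1)$. Therefore
$$\big(1+c_0(z_1-1)\big)V(t)\le V(t-1)+3\mu N.$$
Since $V(0)\le b\,d^{\,b}N$ and $W\ge b^3$, iteration gives $V(3W-1)\le CN$, and then $H(3W)\le CN$. On the exceptional event, $H(3W)\le N^{5/4}$. By symmetry, $E[z_1^{Q_v(3W)}]\le C$, which bounds the second moment. ∎

*Remark.* The upper bounds also cover servers that complete one request at each of $\mu$ common instants within a slot. Let $x$ be the state of that system after $j$ of these instants, and let $y$ be the current state of ours. The argument of Section 3 shows that arrivals preserve the coordinatewise inequality $x+j\le y+\mu$. Services and the start of a new slot preserve it too. So the queues of that system exceed ours by at most $\mu$.

## 5 Proof of Theorem 2

We give the request sequence, find a tree of items that can keep its top servers full, and show that these servers do fill up.

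*The sequence.* Take disjoint groups of items $G_0,\dots,G_b$ with
$$|G_\ell|=\left\lfloor\frac{\lambda N}{4(\ell+1)^2}\right\rfloor.$$
Each slot begins with one *fresh* item that has never been requested. It continues with all items of $G_0,G_1,\dots,G_b$, in this order. For large $N$, this makes at most $\lambda N$ requests.

*The tree.* A $0$-tree is a single server. For $h\ge1$, an $h$-tree with root $u$ has an item $x_i\in G_{h-i}$ for each $1\le i\le\min\{\mu,h\}$. The first replica of $x_i$ is $u$, and its other $d-1$ replicas are roots of $(h-i)$-trees. All servers in this construction must be distinct. We say that $u$ has *type* $h$. An item of $G_b$ is *trapped* if its $d$ replicas are roots of disjoint $b$-trees.

Let $s_h$ be the number of servers of type $h$ in these $d$ trees, with $s_h=0$ for $h>b$. Then $s_b=d$, and for $0\le h<b$,
$$s_h=(d-1)\sum_{i=1}^\mu s_{h+i}.$$
By induction, $s_h\le d\varphi^{b-h}$. In particular, both $b$ and the total number of servers in the trees are $O(\log^2N)$.

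Reveal the first replicas of the items of $G_0,\dots,G_{b-1}$. Call a server *$h$-ready* if it is the first replica of some item of $G_{h-i}$ for each $1\le i\le\min\{\mu,h\}$. A given server is $h$-ready with probability at least $\pi_h=c(h+1)^{-2\mu}$, where $c\in(0,1]$ is a constant. By the bounded differences inequality, with probability at least $1/2$ there are at least $\pi_hN/2$ such servers for every $h\le b$.

On this event, fix $x\in G_b$ and build its trees from the top, revealing list entries as they are needed. Each new server is an independent uniform choice. When type $h$ is required, it is $h$-ready and unused with probability at least
$$\pi_h/2-O(\log^2N/N)\ge\pi_h/4.$$
Hence
$$\Pr(x\text{ is trapped})\ge\frac12\prod_{h=0}^b(\pi_h/4)^{s_h}\ge e^{-CM_b}. \tag{7}$$

*Filling the tree.* Condition on the lists of $G_0,\dots,G_b$, and suppose that $x$ is trapped. Call a server of type $h\ge1$ *locked* from a given slot on if, in that slot and every later one, its queue is at least $h$ after the requests of $G_{h-1}$. Servers of type $0$ are always locked.

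Let $u$ have type $h\ge1$, and suppose that the other replicas of its items $x_i$ are locked. When $x_i$ arrives, these replicas have queue length at least $h-i$. Since $u$ wins ties, this request takes its queue from $y$ to at least $\min\{y+1,h-i+1\}$.

The items arrive in order of decreasing $i$. So if $u$ holds $y$ requests just after the fresh item, it holds at least
$$\min\{y+\min\{\mu,h\},\,h\}$$
after $G_{h-1}$. If $h\le\mu$, then $u$ is locked at once.

Now let $h>\mu$, and let $y(t)$ be the queue length of $u$ at the start of slot $t$. By the last bound, $\min\{y(t),h-\mu\}$ never decreases. From the next slot on, the other replicas of $x_1$ start each slot with at least $h-1-\mu$ requests. Suppose that $y(t)<h-\mu$ and that the fresh item has the same list as $x_1$. Then $u$ admits the fresh item, and $y(t+1)\ge y(t)+1$.

The fresh item has this list with probability $N^{-d}$, independently in each slot. After at most $b$ such slots, $y(t)\ge h-\mu$ and $u$ is locked.

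Treat the servers in increasing order of type. The expected time until all are locked is $O(N^d\log^4N)$. By Markov's inequality, they are all locked by slot $N^{d+1}$ with probability at least $1/2$. From then on, $x$ is rejected in every slot. Summing (7) over $x\in G_b$ gives, for $t\ge N^{d+1}$,
$$\frac{E[R(t)]}N\ge\frac{|G_b|}{2N}e^{-CM_b}.$$
The prefactor is at least $1/(C(b+1)^2)$, so it can be absorbed by increasing $C$. ∎

## 6 Proofs of Corollaries 1 and 2

*Corollary 1.* Let $Y_v$ count the items requested in slot $t$ whose first replica is $v$. It is binomial with mean at most $\lambda$, so $E[Y_v^{2\kappa}]\le C$. The first replica of a rejected request is full. By symmetry and Hölder's inequality,
$$\frac{E[R(t)]}N\le E\big[Y_v\,\mathbb I_{Q_v(t)=b}\big]\le C\Pr(Q_v(t)=b)^{1-\frac1{2\kappa}}.$$
The bound on $\rho_N(b)$ now follows from Theorem 1, because
$$\left(\kappa-\tfrac12\right)\left(1-\tfrac1{2\kappa}\right)=\kappa-1+\tfrac1{4\kappa}.$$

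A request admitted at level $\ell$ waits $\lfloor\ell/\mu\rfloor$ slots. The total waiting time of the requests of slot $t$ is therefore at most $\sum_vQ_v(t)^2$, whose mean is at most $CN$. ∎

*Corollary 2.* Take $b=\lceil\log_\varphi\log N+C'\log\log\log N\rceil$ with a large constant $C'$. Then $\varphi^b/b^C\ge\kappa\log N$, and Corollary 1 gives $\rho_N(b)\le N^{1-\kappa}$.

Conversely, suppose that $\rho_N(b)\le N^{-\gamma}$ for a fixed $\gamma>0$. By Theorem 2, either $M_b>\log^2N$ or $M_b\ge(\gamma/C)\log N$. The two lower bounds follow from $M_b\le C\varphi^b$ for $\kappa\ge2$, and from $M_b\le(b+1)\log(b+2)$ for $\kappa=1$. ∎

## 7 Conclusion

When $\mu(d-1)\ge2$, greedy routing needs only doubly logarithmic buffers under arbitrary oblivious repetition of requests, at every load below capacity. The leading constant is $1/\log\varphi$. Our bounds leave an additive gap of $O(\log\log\log N)$. They also leave open whether random tie-breaking, which is covered by the upper bound, gives a smaller constant.

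## References

[1] K. Agrawal, W. Kuszmaul, Z. Wang and J. Zhao. Distributed load balancing in the face of reappearance dependencies. *Proc. SPAA*, 2024.

[2] M. Adler, P. Berenbrink and K. Schröder. Analyzing an infinite parallel job allocation process. *Proc. ESA*, 1998.

[3] Y. Azar, A. Broder, A. Karlin and E. Upfal. Balanced allocations. *SIAM J. Comput.* 29, 1999.

[4] N. Bansal and W. Kuszmaul. Balanced allocations: the heavily loaded case with deletions. *Proc. FOCS*, 2022.

[5] M. Bender, W. Kuszmaul, E. Shi and R. Silver. History-independent load balancing. arXiv:2602.11953, 2026.

[6] J. Cain, P. Sanders and N. Wormald. The random graph threshold for $k$-orientability and a fast algorithm for optimal multiple-choice allocation. *Proc. SODA*, 2007.

[7] R. Cole, A. Frieze, B. Maggs, M. Mitzenmacher, A. Richa, R. Sitaraman and E. Upfal. On balls and bins with deletions. *Proc. RANDOM*, 1998.

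[8] D. Fernholz and V. Ramachandran. The $k$-orientability thresholds for $G_{n,p}$. *Proc. SODA*, 2007.

[9] N. Fountoulakis, M. Khosla and K. Panagiotou. The multiple-orientability thresholds for random hypergraphs. *Combin. Probab. Comput.* 25, 2016.

[10] R. Karp, M. Luby and F. Meyer auf der Heide. Efficient PRAM simulation on a distributed memory machine. *Algorithmica* 16, 1996.

[11] M. Lelarge. A new approach to the orientation of random hypergraphs. *Proc. SODA*, 2012.

[12] M. Luczak and C. McDiarmid. On the maximum queue length in the supermarket model. *Ann. Probab.* 34, 2006.

[13] C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 1989.

[14] M. Mitzenmacher. The power of two choices in randomized load balancing. *IEEE Trans. Parallel Distrib. Syst.* 12, 2001.

[15] S. Olesker-Taylor, T. Sauerwald and L. Zanetti. Graphical balanced allocations with removals. *Proc. AofA*, 2026.

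[16] Y. Peres, K. Talwar and U. Wieder. Graphical balanced allocations and the $(1+\beta)$-choice process. *Random Structures Algorithms* 47, 2015.

[17] B. Vöcking. How asymmetry helps load balancing. *J. ACM* 50, 2003.

[18] N. Vvedenskaya, R. Dobrushin and F. Karpelevich. Queueing system with selection of the shortest of two queues: an asymptotic approach. *Probl. Inf. Transm.* 32, 1996.

## A Proof of Lemma 2

Adding items can only increase $m(\cdot)$, so we may assume that there are exactly $\lfloor\lambda N\rfloor$ items.

*Small sets.* Let $|S|=\sigma N$ with $\sigma\ge p^{1.1}$. Then $|S\cup X|\le2\sigma^{1/1.1}N$, and the binomial bound gives
$$\Pr\left(m(S\cup X)\ge\tfrac34\mu|S|\right)\le\left(C\sigma^{d/1.1-1}\right)^{\frac34\mu|S|}.$$
Since $d\ge2$ and $\kappa\ge2$,
$$\tfrac34\mu\left(\tfrac d{1.1}-1\right)\ge\tfrac{27}{44}\kappa>1.2.$$
There are at most $(e/\sigma)^{\sigma N}$ sets of this size. So the probability that one of them has $m(S\cup X)\ge\frac34\mu|S|$ is at most
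$$(C\sigma^{0.2})^{\sigma N}. \tag{8}$$

Choose $\sigma_0\in(0,1)$ so that (8) is at most $e^{-\sigma N}$ for $\sigma\le\sigma_0$. The sum over the sizes with $p^{1.1}\le\sigma\le\sigma_0$ is then at most $Ne^{-N^{0.7}}$.

Take $p_0$ with $2p_0^{1.1}\le\sigma_0$. A set of fewer than $p^{1.1}N$ servers is contained in a set of size $\lceil p^{1.1}N\rceil$. Outside the exceptional event, it therefore has $m(S\cup X)\le2\mu p^{1.1}N$.

*Large sets.* Fix $\lambda'\in(\lambda,\lambda^*)$, and put $\varepsilon=(\lambda'-\lambda)\sigma_0^d/4$. Add new items until there are $\lfloor\lambda'N\rfloor$. Let $m'$ be the corresponding count, and let
$$Z=\max_T\big(m'(T)-\mu|T|\big).$$
We have $0\le Z\le\lambda'N$, and $Z=0$ with probability tending to one. Hence $E[Z]=o(N)$. Changing the list of one item changes $Z$ by at most one, so
$$\Pr(Z\ge\varepsilon N)\le e^{-\Omega(N)}.$$

Let $\mathcal E$ be the event that some $T$ with $|T|\ge\sigma_0N$ has $m(T)\ge\mu|T|-\varepsilon N$. On $\mathcal E$, choose such a set using only the original items. The number of new items inside it is binomial, with mean at least $4\varepsilon N-1$. With conditional probability at least $1/2$, this number is at least $2\varepsilon N$, and then $Z\ge\varepsilon N$. Thus $\Pr(\mathcal E)\le2e^{-\Omega(N)}$.

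Take $p_0\le\varepsilon/(2\mu)$ as well. Outside $\mathcal E$, every $S$ with $|S|>\sigma_0N$ satisfies
$$m(S\cup X)\le\mu|S|+\mu pN-\varepsilon N\le(\mu-\varepsilon/2)|S|.$$
The lemma follows with $\alpha=\max\{3\mu/4,\ \mu-\varepsilon/2\}$. ∎

*Loads above $\lambda^*$.* Let $\kappa\ge2$ and $\lambda^*<\lambda'<\lambda$. For infinitely many $N$, with probability bounded away from zero, $\lfloor\lambda'N\rfloor$ items have a set $S$ with $m(S)>\mu|S|$. For $X=\emptyset$, the bound (8) holds at every positive size, and its sum over $1\le|S|\le\sigma_0N$ tends to zero. So we may assume that $|S|>\sigma_0N$. With high probability, increasing the number of items to $\lfloor\lambda N\rfloor$ adds $\Omega(N)$ to $m(S)$. If these items are requested in every slot, any policy with finite buffers rejects $\Omega(N)$ requests per slot in the long run.

## B Proof of Lemma 3

(a) A request admitted at level $j$ adds
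$$w(j)=\sum_{\ell_0\le\ell\le j}\big(w(\ell)-w(\ell-1)\big)$$
to the total weight. The arrivals of slot $t$ therefore add at most
$$\sum_{\ell=\ell_0}^{Q^*(t)}\big(w(\ell)-w(\ell-1)\big)\big(\theta n_\ell(t)+\beta\big)=\theta H(t)+\beta w(Q^*(t)).$$
The services at $u$ remove exactly $\sum_{i=1}^\mu w(Q_u(t)-i)$, since $w$ vanishes on the negative integers.

(b) We have $V(t)\le bH(t)$, so the hypothesis gives
$$(1+c_0/b^2)V(t)\le V(t-1)+D.$$
Also $V(t_0)\le b\,d^{\,b}|U|$. For $t\ge t_0+W$, iteration and (3) give
$$V(t-1)\le|U|+b^2D/c_0.$$
Finally, $V(t)\ge0$ and the hypothesis give $H(t)\le(b/c_0)(V(t-1)+D)$. This implies the claim. ∎

## C Proof of Lemma 5

Write $J=J(F)$. For $u\in\Gamma(F)$, let $\deg(u)$ be the number of items of $F$ stored at $u$. Let $a_u(t)$ count the requests for these items that $u$ admits in slot $t$. The items requested in a slot are distinct, so
$$a_u(t)\le\deg(u),\qquad\sum_ua_u(t)\le f. \tag{9}$$
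Put $y_u(t)=(Q_u(t)-h_0)^+$. If $u$ is not exposed, only requests for $F$ can raise its queue above $h_0$. Hence, for such $u$,
$$y_u(t)\le(y_u(t-1)-\mu)^++a_u(t),\qquad W<t\le3W. \tag{10}$$

Call $u$ *thin* if it is not exposed and $\deg(u)\le\mu$. Let $n_1$ be the number of thin servers, and let $n_2$ be the number of servers with $\deg(u)>\mu$.

Let $u$ be thin. It stores a heavy item, so $y_u(t^*)\ge\mu+1$ for some $t^*\in(2W,3W]$. Since $a_u(t)\le\mu$, backward induction in (10) gives
$$y_u(t-1)\ge y_u(t)+\mu-a_u(t)\ge\mu+1,\qquad W<t\le t^*. \tag{11}$$
Summing over the *middle slots* $(W,2W]$, we obtain
$$\sum_{W<t\le2W}a_u(t)\ge\mu W-b. \tag{12}$$
As $W>b$, this forces $\deg(u)=\mu$.

By (1),
$$(\mu-1)n_1+\mu n_2\le\sum_{u\in\Gamma(F)}(\deg(u)-1)\le df-|\Gamma(F)|\le f+r,$$
and
$$(d-1)f-r\le|\Gamma(F)|\le J+n_1+n_2.$$
Multiply the second inequality by $\mu$ and substitute the first. Since $\kappa\ge2$, this gives
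$$f-n_1\le\mu J+(\mu+1)r. \tag{13}$$

We claim that
$$n_1\le0.6f+\frac{J+r}2. \tag{14}$$

*Case 1: $\mu\ge2$.* By (9), (12) and $W\ge20b$,
$$n_1\le\frac{fW}{\mu W-b}\le0.6f.$$

*Case 2: $\mu=1$, so $d\ge3$.* A thin server $u$ stores a single item $x_u$ of $F$. By (12), it admits this item in at least $W-b$ middle slots. Since $2(W-b)>W$, different thin servers have different items.

By (11), $u$ starts every middle slot with at least $h_0+1$ requests. Greedy routing then implies that every replica $u'$ of $x_u$ has $y_{u'}(t)\ge1$ in at least $W-b$ middle slots. If $u'$ is not exposed, (10) reads
$$a_{u'}(t)\ge y_{u'}(t)-y_{u'}(t-1)+\mathbb I_{y_{u'}(t-1)\ge1}.$$
So $u'$ admits at least $W-2b-1\ge7W/8$ requests for $F$ in the middle slots. By (9), there are at most $8f/7\le1.2f$ such servers.

On the other hand, (1) shows that the $n_1$ items $x_u$ have at least $2n_1-r$ distinct replicas. Hence $2n_1-r\le J+1.2f$, which is (14).

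Combining (13) and (14) gives $0.4f\le(\mu+2)(J+r)$. Therefore $J\ge2\delta f-r\ge\delta f$ for $f\ge f_0$. ∎

## D Proof of Lemma 6

A connected family $F$ with $v\in\Gamma(F)$ can be arranged as a plane tree whose root is $v$ and whose other nodes are the items. Each item has a designated list entry. This entry equals $v$ if the parent is the root, and otherwise it equals a specified entry of the parent.

There are at most $4^f$ plane trees with $f+1$ nodes. There are at most $(3\lambda WN)^f$ ways to assign distinct items to the non-root nodes, and at most $d^{2f}$ ways to specify the entries. The $f$ required equalities hold with probability $N^{-f}$. So the expected number of families is at most
$$(12\lambda d^2W)^f\le b^{af}$$
for a constant $a\ge1$, because $W=O(b^3)$ and $b\ge2$.

Given these equalities, the other $(d-1)f$ entries are independent and uniform. Together with $v$, they make up $\Gamma(F)$. List them in any fixed order, and call an entry a *repeat* if it equals $v$ or an earlier entry. The excess of $F$ is the number of repeats minus one. An excess greater than $r=\kappa-2$ therefore requires at least $\kappa$ repeats. This has probability at most
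$$(df)^\kappa(df/N)^\kappa=(df)^{2\kappa}N^{-\kappa}.\qquad∎$$
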